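\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{q}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{exple}{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\omst}{\omega_{\mathrm{st}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\demo}{\hfill$\Diamond$}

\title[Recognition through capacities]{Recognition of compact manifolds through capacities: helicity, volume, and periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guggisberg and Ziltener showed that generalized capacities classify the compact, 1-connected, exact symplectic manifolds that have a boundary component of negative helicity. We remove the hypotheses of connectedness, simple connectedness, and exactness. It suffices that the form is exact on one boundary component and has negative helicity there. Two capacities then distinguish the manifold from every other manifold, with an explicit margin that is optimal in the connected case.

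We give further criteria in terms of volume and periods, and prove a converse. For compact symplectic manifolds whose form is exact on the boundary, this determines exactly which period groups, volumes, and boundary helicities guarantee recognition. The answer involves the units of a number field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This article studies when a compact manifold with a closed differential form is determined by its capacities. We use the framework of Y.~Guggisberg and F.~Ziltener \cite{GZ}, which we now recall. Throughout, $k\geq1$ and $n\geq2$ are integers and $\R^+:=(0,\infty)$. Manifolds are smooth. They may be disconnected and may have boundary.

\begin{definition}[form category, capacity, recognition]
An object of the category $\Omega^{kn,k}$ is a $kn$-dimensional manifold $M$ together with a $k$-form $\om$. A morphism $M\emb M'$ is a smooth embedding that pulls $\om'$ back to $\om$. Its image may touch $\partial M'$. For $a\in\R^+$ we write $aM:=(M,a\om)$. A \emph{form category} is an isomorphism-closed subcategory $\mathcal C$ of $\Omega^{kn,k}$ that is invariant under these rescalings.

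A \emph{(generalized) capacity} on $\mathcal C$ assigns a number $c(M)\in[0,\infty]$ to each object, in such a way that $c(aM)=ac(M)$, and $c(M)\leq c(M')$ whenever $\mathcal C$ contains a morphism $M\emb M'$.\footnote{The set-theoretic conventions are those of \cite[Definition 1 and Appendix A]{GZ}.} The capacities \emph{recognize objects} in $\mathcal C$ iff any two objects on which they all agree are isomorphic.
\end{definition}

\begin{exple}[embedding capacities]
Every object $M$ of $\Omega^{kn,k}$ gives rise to two capacities on every form category, namely
\[
c_M(M'):=\sup\{a\mid aM\emb M'\},\qquad c^M(M'):=\inf\{a\mid M'\emb aM\}.
\]
Here $\sup\emptyset=0$ and $\inf\emptyset=\infty$.
\end{exple}

K.~Cieliebak, H.~Hofer, J.~Latschev, and F.~Schlenk raised the following question for categories of symplectic manifolds.

\begin{q}[{\cite[Question 2]{CHLS}}]
Are two objects with the same generalized capacities necessarily isomorphic?
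\end{q}

The answer is yes for closed connected surfaces, for ellipsoids, and for four-dimensional polydiscs; see the discussion in \cite{CHLS,GZ}. The strongest general result known to us is \cite[Theorem 5]{GZ}. It involves the following notions.

\begin{definition}[maxipotency, volume, helicity]
A $k$-form $\om$ on a $kn$-dimensional manifold $M$ is \emph{maxipotent} iff $\om^n$ has no zero. We then orient $M$ by $\om^n$ and call $V:=\int_M\om^n$ its \emph{volume}. (If $M\neq\emptyset$, maxipotency forces $k$ to be even.) Let $N\subseteq M$ be a closed oriented hypersurface. We say that $\om$ is \emph{exact on $N$} iff its pullback to $N$ has a primitive $\alpha$. In this case the \emph{helicity} of $N$ is
\[
h(N):=\int_N\alpha\wedge\om^{n-1}.
\]
Components of $\partial M$ carry the boundary orientation.
\end{definition}

By Stokes' theorem, $h(N)$ is independent of $\alpha$, and
\begin{equation}\label{eq:Stokes}
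\int_Y\om^n=h(\partial Y)
\end{equation}
for every compact submanifold $Y$ of codimension $0$ on which $\om$ is exact. See \cite[Lemmas 21 and 23]{GZ}.

The theorem of Guggisberg and Ziltener says that the capacities recognize objects in $\mathcal C$ if every object is compact, connected, simply connected, exact, and maxipotent, and has a boundary component of negative helicity. To state our results we need one more definition.

\begin{definition}[period group, multipliers]
The \emph{period group} of a closed $k$-form $\om$ on $M$ is $\Gamma:=\langle[\om],H_k(M;\Z)\rangle$. For a subgroup $\Gamma\subseteq\R$ we set
\[
R(\Gamma):=\{t\in\R\mid t\Gamma\subseteq\Gamma\},\qquad
G(\Gamma):=\{t\in\R^+\mid t\Gamma=\Gamma\}.
\]
\end{definition}

\begin{thm}[recognition]\label{thm:rec}
Let $M$ be a nonempty compact manifold of dimension $kn$ with a closed maxipotent $k$-form $\om$ of volume $V$ and period group $\Gamma$. Assume one of the following conditions.
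\begin{enumerate}[label=(\alph*)]
\item There is a component $N$ of $\partial M$ such that $\om$ is exact on $N$ and $h(N)<0$.
\item The form $\om$ is exact on $\partial M$, and $h(\partial M)\neq V$.
\item The form $\om$ is exact on $\partial M$, and $G(\Gamma)$ is discrete in $\R^+$.
\item $R(\Gamma)=\Z$.
\end{enumerate}
Then every object $M'$ of $\Omega^{kn,k}$ with $c_M(M')=c_M(M)$ and $c^M(M')=c^M(M)$ is isomorphic to $M$. In particular, the capacities recognize objects in every form category that consists of such manifolds $M$.
\end{thm}

Case (a) contains \cite[Theorem 5]{GZ}. It makes no assumption on $\pi_0(M)$ or $\pi_1(M)$. The form need not be exact on $M$, or even on the other boundary components. Nothing is assumed about $M'$. Compactness of $M$ cannot be omitted, by \cite[Remark 14]{GZ}.

\begin{exple}[recognition]
Condition (a) holds for every compact symplectic manifold with a concave boundary component of contact type. This includes all symplectic caps, and the complement of a small open Darboux ball in an arbitrary compact symplectic manifold. By \eqref{eq:Stokes}, it also holds for every compact connected smooth domain in $\R^{2n}$ with disconnected boundary. Condition (d) holds whenever $[\om]$ is a nonzero multiple of a nonzero rational class.
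\end{exple}

\begin{rmk}[arithmetic meaning of (c) and (d)]
If $\Gamma=0$, then $G(\Gamma)=\R^+$ and both conditions fail. Let $\Gamma\neq0$ be finitely generated. Then $R(\Gamma)$ is an order in a number field $K\subseteq\R$ whose degree divides the rank of $\Gamma$, and $G(\Gamma)$ is the group of its positive units. Condition (d) means that $K=\mathbb Q$. By Dirichlet's unit theorem, $G(\Gamma)$ is discrete iff $K$ is $\mathbb Q$, a quadratic field, or a cubic field with only one real embedding. In particular, it is discrete if $\Gamma$ has rank $1$ or $2$.\demo
\end{rmk}

In case (a), an approximate equality of capacities already determines $M$ up to scale. Let $\mu$ be the minimum of $|h(N)|$ over all components $N$ as in (a). Let $v$ be the smallest volume of a component of $M$. We define
\[
\Theta(M):=\max\left\{\frac{V}{V+\mu},\ 1-\frac vV\right\}<1.
\]

\begin{thm}[gap]\label{thm:gap}
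Let $M$ be as in Theorem \ref{thm:rec}(a). Assume that there are morphisms $aM\emb M'$ and $bM'\emb M$ with $(ab)^n>\Theta(M)$. Then $ab=1$ and both morphisms are isomorphisms.

For connected $M$ we have $\Theta(M)=V/(V+\mu)$. If $k=2$, this threshold cannot be lowered for any values of $n$, $V$, and $\mu$.
\end{thm}

For the manifolds of \cite{GZ} with exactly two boundary components, the same constant is implicit in the proof of \cite[Lemma 9]{GZ}.

Our second main result is a converse to Theorem \ref{thm:rec}. It shows that nothing can be added to the list (a), (b), (c) in terms of periods, volume, and helicities.

\begin{thm}[failure of recognition]\label{thm:fail}
Let $\Gamma\subseteq\R$ be a finitely generated subgroup such that $G(\Gamma)$ is not discrete. Let $h_1,\dots,h_m\geq0$ have positive sum. Then there are two compact connected symplectic manifolds $Q_0,Q_1$ of dimension $2n$ with the following properties.
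\begin{enumerate}[label=(\roman*)]
\item Each has period group $\Gamma$, volume $\sum_ih_i$, and $m$ boundary components. The form is exact on these components, and their helicities are $h_1,\dots,h_m$.
\item They are not symplectomorphic.
\item They have the same capacities in every full form category that contains them.
\end{enumerate}
\end{thm}

Theorems \ref{thm:rec} and \ref{thm:fail} together give the following.

\begin{cor}[characterization]\label{cor:iff}
Fix a finitely generated subgroup $\Gamma\subseteq\R$ and numbers $V>0$ and $h_1,\dots,h_m\in\R$. Consider the compact connected symplectic $2n$-manifolds with period group $\Gamma$ and volume $V$, whose form is exact on the boundary, and whose boundary components have helicities $h_1,\dots,h_m$. Let $\mathcal C$ be the full subcategory of $\Omega^{2n,2}$ formed by their rescalings. The capacities recognize objects in $\mathcal C$ if and only if
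\[
h_i<0\text{ for some }i,\quad\text{or}\quad\sum_ih_i\neq V,\quad\text{or}\quad G(\Gamma)\text{ is discrete.}
\]
\end{cor}

The case $\Gamma=0$, $m=1$ of Theorem \ref{thm:fail} is contained in the proof of \cite[Proposition 13]{GZ}, which rests on examples of Y.~Eliashberg and H.~Hofer \cite{EH}. Taking $m=2$ and $h_2=0$ shows that ``$h(N)<0$'' in (a) cannot be weakened to ``$h(N)\leq0$''. Taking $\Gamma=\Z[2\cos(2\pi/7)]$ shows that non-exactness alone does not imply recognition.

\begin{rmk}[a remaining case]
Corollary \ref{cor:iff} assumes exactness on the boundary, so that all helicities are defined. We do not know whether this assumption can be omitted from (c) when $K$ is quadratic or cubic.\demo
\end{rmk}

Finally, let $k=2$, and let $B,Z\subseteq\R^{2n}$ be the open unit ball and cylinder. A capacity is \emph{normalized} iff it equals $1$ on both. By Gromov's non-squeezing theorem \cite{Gr}, the Gromov width $w:=c_B$ and the cylindrical capacity $c^Z$ are normalized.

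\begin{prop}[normalized capacities]\label{prop:norm}
Let $k=2$ and let $M$ be as in Theorem \ref{thm:rec}. The normalized capacities on $\Omega^{2n,2}$ distinguish $M$ from every non-isomorphic object if and only if $w(M)<c^Z(M)$. In this case four of them suffice.
\end{prop}

Since $c_M(Z)=1/c^Z(M)$, this contains \cite[Proposition 6]{GZ}.

\medskip
We now outline the proof of Theorem \ref{thm:rec}. As in \cite{GZ}, it suffices to exclude morphisms $\chi:CM\emb M$ with $C$ slightly smaller than $1$. In case (a) we do this by applying \eqref{eq:Stokes} to parts of the complement of the image. This use of helicity comes from \cite{ZZ,JZ,GZ}. Case (d) only uses that $C$ is an eigenvalue of $\chi^*$ on cohomology, a restriction that is familiar from conformally symplectic dynamics; compare \cite[Section 4]{GLS}.

The new ingredient is Lemma \ref{le:key}, by which a \emph{self}-embedding acts bijectively on the cohomology classes supported in the interior. In degree $1$ this replaces simple connectedness. In degree $k$ it replaces exactness, because a region in the complement is then exact as soon as its boundary is. To deal with non-exact boundary components, we compare two iterates of $\chi$, chosen so that these components cancel. The same lemma yields (b) and (c).

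\subsection*{Organization of the article}
Section \ref{sec:rec} contains the proofs of Theorems \ref{thm:rec} and \ref{thm:gap}, and Section \ref{sec:norm} that of Proposition \ref{prop:norm}. The examples of Theorem \ref{thm:fail} are constructed in Section \ref{sec:fail}, from building blocks that are described in Appendix \ref{sec:blocks}.

\section{Proofs of Theorems \ref{thm:rec} and \ref{thm:gap}}\label{sec:rec}

In this section $M$ is a nonempty compact $kn$-dimensional manifold with a closed maxipotent $k$-form $\om$. Both theorems reduce to two statements about self-embeddings.

\begin{lemma}[self-embeddings and negative helicity]\label{le:hel}
Assume condition (a). If $\chi:CM\emb M$ and $C<1$, then $C^n\leq\Theta(M)$.
\end{lemma}

\begin{lemma}[self-embeddings and periods]\label{le:per}
Let $\chi:CM\emb M$. Then $C\in R(\Gamma)$. If $\om$ is exact on $\partial M$, then
\[
C\in G(\Gamma)\qquad\text{and}\qquad(1-C^n)\big(V-h(\partial M)\big)=0.
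\]
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:rec} and \ref{thm:gap}]
Morphisms $aM\emb M'$ and $bM'\emb M$ compose to a morphism $\chi:CM\emb M$, where $C:=ab$. Its image has volume $C^nV$, so $C\leq1$. If $C=1$, the open set $M\setminus\chi(M)$ has volume zero and is thus empty. Both given embeddings are then bijective, hence isomorphisms. Together with Lemma \ref{le:hel}, this proves the first part of Theorem \ref{thm:gap}.

Under each of the conditions (a)--(d), the two lemmas provide $C_0<1$ such that there is no morphism $CM\emb M$ with $C_0<C<1$. Comparing volumes gives $c_M(M)=c^M(M)=1$. If also $c_M(M')=c^M(M')=1$, we can choose $a,b$ as above with $ab>C_0$. Hence $ab=1$, and both morphisms are isomorphisms. Since $a\leq c_M(M')=1$ and $1/b\geq c^M(M')=1$, we have $a=b=1$. This proves Theorem \ref{thm:rec}.

It remains to show that the threshold is optimal. Let $V,\mu>0$ and $0<C^n<V/(V+\mu)$. Let $M'\subseteq\R^{2n}$ be the closed round ball of volume $V+\mu$ around $0$. The open shell $\Int M'\setminus\{\sqrt C\,x\mid x\in M'\}$ has volume $(1-C^n)(V+\mu)>\mu$. After removal of a radial segment it is diffeomorphic to $\R^{2n}$. It therefore contains a smoothly embedded closed ball $Y$ of volume $\mu$. The connected manifold $M:=M'\setminus\Int Y$ has volume $V$ and boundary helicities $V+\mu$ and $-\mu$. We have $M\emb M'$ and $(M',C\omst)\emb M$, but $M$ and $M'$ are not diffeomorphic.
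\end{proof}

The proofs of Lemmas \ref{le:hel} and \ref{le:per} rely on the next lemma. Let $\widehat H^p\subseteq H^p(M;\R)$ be the space of classes represented by closed forms with compact support in $\Int M$. An embedding $\psi:M\to M$ maps $\Int M$ onto an open subset of $\Int M$. If $\sigma$ has compact support in $\Int M$, we write $\psi_*\sigma$ for its push-forward, extended by zero.

\begin{lemma}[key lemma, interior cohomology]\label{le:key}
For every smooth embedding $\psi:M\to M$, the map $\psi^*$ restricts to an automorphism of $\widehat H^p$. Its inverse is $[\sigma]\mapsto[\psi_*\sigma]$, and the eigenvalues of the inverse are algebraic integers. In particular, a closed form that has compact support in $\Int M$ and vanishes on $\psi(M)$ is exact on $M$.
\end{lemma}

\begin{proof}
The classes $[\psi_*\sigma]$, with $\sigma$ closed and compactly supported in $\Int M$, form a subspace $S\subseteq\widehat H^p$. Since $\psi^*\psi_*\sigma=\sigma$, we have $\psi^*S=\widehat H^p$. As $\widehat H^p$ has finite dimension, it follows that $S=\widehat H^p$ and that $\psi^*$ is an automorphism of this space with the stated inverse.

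Extension by zero is also defined with integer coefficients. Hence the inverse maps the image of $H^p_c(\Int M;\Z)$ into itself. This image is a lattice of full rank in $\widehat H^p$. The inverse is thus represented by an integer matrix.
\end{proof}

We record two consequences.

\begin{lemma}[exactness in the complement]\label{le:exact}
Let $\psi:M\to M$ be a smooth embedding and $Y\subseteq M\setminus\psi(\Int M)$ a compact submanifold of codimension $0$. If $\om$ is exact on $\partial Y$, then it is exact on $Y$. In particular, \eqref{eq:Stokes} holds.
\end{lemma}

\begin{proof}
The form $\om$ is exact on a collar of $\partial Y$ in $Y$. Cutting off a primitive, we obtain a form $\alpha$ on $Y$ such that $\om-d\alpha$ has compact support in $\Int Y$. Its extension by zero vanishes on $\psi(M)$, and is therefore exact by Lemma \ref{le:key}.
\end{proof}

We denote by $I$ the finite set of components of $\partial M$.

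\begin{lemma}[components of the complement]\label{le:comp}
Let $\psi:M\to\Int M$ be a smooth embedding that induces a bijection of $\pi_0(M)$. Then every component of $W:=M\setminus\psi(\Int M)$ contains $\psi(i)$ for exactly one $i\in I$.
\end{lemma}

\begin{proof}
The set $W$ is a compact manifold with boundary $\partial M\sqcup\psi(\partial M)$. A component of $W$ that contains no $\psi(i)$ is open and closed in $M$ and misses $\psi(M)$. This contradicts surjectivity on $\pi_0(M)$.

Suppose that a component contains $\psi(i)$ and $\psi(j)$, where $i\neq j$. By injectivity on $\pi_0(M)$, the sets $i$ and $j$ lie in the same component of $M$. Hence there is a loop that runs from $\psi(j)$ to $\psi(i)$ in $W$ and returns in $\psi(M)$. Choose a smooth function $g$ on $W$ that equals $1$ near $\psi(i)$ and $0$ near the rest of $\partial W$. The extension of $dg$ by zero has integral $1$ over the loop. But it is exact by Lemma \ref{le:key}, a contradiction.
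\end{proof}

\begin{proof}[Proof of Lemma \ref{le:hel}]
The complement of $\chi(M)$ has volume $(1-C^n)V$. If it contains a component of $M$, then $C^n\leq1-v/V$. We may thus assume that $\chi$ induces a surjection, and hence a bijection, of $\pi_0(M)$.

We first push the image off the boundary. Let $\sigma_\eps$, $\eps\geq0$, be the flow of a vector field that points strictly inwards along $\partial M$. For $\eps>0$ we set
\[
\psi:=\psi_\eps:=\sigma_\eps\circ\chi:M\to\Int M.
\]
This embedding preserves orientation and is homotopic to $\chi$. Its iterates therefore satisfy $(\psi^r)^*[\om]=C^r[\om]$. Hence for $i\in I$ and $r\geq1$,
\begin{equation}\label{eq:iff}
\om\text{ is exact on }i\iff\om\text{ is exact on }\psi^r(i).
\end{equation}
We give $\psi^r(i)$ the orientation transported from $i$. If $\om$ is exact on $i$, the homotopy formula gives primitives of $(\psi_\eps^r)^*\om$ on $i$ that depend smoothly on $\eps\geq0$. Consequently,
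\begin{equation}\label{eq:lim}
\lim_{\eps\to0}h\big(\psi_\eps^r(i)\big)=C^{rn}h(i).
\end{equation}

Let $W_i^r$ be the component of $M\setminus\psi^r(\Int M)$ that contains $\psi^r(i)$. By Lemma \ref{le:comp}, for fixed $r$ these components are distinct and there are no others. We define
\[
f:I\to I\qquad\text{by}\qquad j\subseteq W^1_{f(j)}.
\]
Since $I$ is finite, we may restrict $\eps$ to a sequence tending to $0$ along which $f$ is constant. For $r,s\geq1$ we have
\begin{gather}
\psi^s(W_i^r)\subseteq W_i^{r+s},\label{eq:incl}\\
\partial W_i^r=-\psi^r(i)\ \sqcup\bigsqcup_{j:\,f^r(j)=i}j,\label{eq:bdry}
\end{gather}
where the minus sign denotes reversal of orientation. Indeed, $\psi^s(W^r_i)$ is connected, avoids $\psi^{r+s}(\Int M)$, and contains $\psi^{r+s}(i)$. This gives \eqref{eq:incl}. For \eqref{eq:bdry} we need to show that $j\subseteq W^r_{f^r(j)}$. This holds for $r=1$. If it holds for $r$, then
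\[
W^r_{f^r(j)}\cup\psi^r\big(W^1_{f^{r+1}(j)}\big)
\]
contains $j$ and $\psi^{r+1}(f^{r+1}(j))$ and avoids $\psi^{r+1}(\Int M)$. It is connected, since both parts contain $\psi^r(f^r(j))$. Hence the assertion holds for $r+1$.

Every self-map of a finite set has an idempotent iterate. We fix $r\geq1$ with $f^{2r}=f^r$, and a component $N$ as in condition (a).

\begin{claim}\label{cl:trans}
The component $N$ does not lie in $f^r(I)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:trans}]
Otherwise $f^r(N)=N$. Then $W^r_N$ and $W^{2r}_N$ both contain $N$, so $W_N^r\subseteq W_N^{2r}$. By \eqref{eq:bdry} and the choice of $r$, they contain the same components of $\partial M$. The hypersurface $\psi^r(N)$ is disjoint from $\partial M$ and from $\psi^{2r}(M)$, so it lies in the interior of $W^{2r}_N$. Hence the closure $Y$ of $W_N^{2r}\setminus W_N^r$ is a compact submanifold with
\[
\partial Y=\psi^r(N)\sqcup-\psi^{2r}(N).
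\]
It avoids $\psi^{2r}(\Int M)$. By \eqref{eq:iff} and Lemma \ref{le:exact}, applied to $\psi^{2r}$,
\[
0\leq\int_Y\om^n=h(\psi^r(N))-h(\psi^{2r}(N)).
\]
By \eqref{eq:lim}, the right-hand side tends to $C^{rn}(1-C^{rn})h(N)$, which is negative. This contradiction proves Claim \ref{cl:trans}.
\end{proof}

\begin{claim}\label{cl:exact}
If $j\in I$, $\ell\geq0$, and $f^\ell(j)=N$, then $\ell<r$ and $\om$ is exact on $j$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:exact}]
Claim \ref{cl:trans} implies that $\ell<r$ and, by \eqref{eq:bdry}, that $\partial W^r_N=-\psi^r(N)$. By \eqref{eq:iff} and Lemma \ref{le:exact}, the form $\om$ is exact on $W_N^r$. If $\ell=0$, there is nothing more to show. If $\ell\geq1$, then \eqref{eq:bdry} and \eqref{eq:incl} give
\[
\psi^{r-\ell}(j)\subseteq\psi^{r-\ell}(W_N^\ell)\subseteq W_N^r.
\]
Claim \ref{cl:exact} now follows from \eqref{eq:iff}.
\end{proof}

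Consider the pairs $(i,\ell)$ with $f^\ell(i)=N$ and $h(i)<0$. One such pair is $(N,0)$. By Claim \ref{cl:exact} we can choose one for which $\ell$ is maximal. Then $\om$ is exact on every $j\in f^{-1}(i)$, and $h(j)\geq0$ by maximality. Thus Lemma \ref{le:exact} applies to $W_i^1$ and gives
\[
V-\int_{\psi(M)}\om^n\ \geq\ \int_{W^1_i}\om^n
=\sum_{j\in f^{-1}(i)}h(j)-h(\psi(i))\ \geq\ -h(\psi(i)).
\]
In the limit $\eps\to0$ we obtain $(1-C^n)V\geq C^n|h(i)|\geq C^n\mu$. Hence $C^n\leq V/(V+\mu)$. This proves Lemma \ref{le:hel}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:per}]
For $A\in H_k(M;\Z)$ we have $C\langle[\om],A\rangle=\langle[\om],\chi_*A\rangle$. Hence $C\in R(\Gamma)$.

Assume now that $\om$ is exact on $\partial M$. Then there is a form $\alpha$ such that $\sigma:=\om-d\alpha$ has compact support in $\Int M$. Since $\chi^*[\sigma]=C[\sigma]$, Lemma \ref{le:key} gives
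\begin{equation}\label{eq:eigen}
[\chi_*\sigma]=C^{-1}[\sigma].
\end{equation}
If $\Gamma=0$, then trivially $C\in G(\Gamma)$. Otherwise $[\sigma]\neq0$, so $C^{-1}$ is an algebraic integer by the same lemma. Multiplying a monic integer equation for $C^{-1}$ by a power of $C$ shows that $C^{-1}\in\Z[C]\subseteq R(\Gamma)$. Hence $C\in G(\Gamma)$.

For closed $k$-forms $\nu,\nu'$ with $\nu-\nu'=d\gamma$, Stokes' theorem gives
\[
\int_M\nu^n-\int_M(\nu')^n=\int_{\partial M}\gamma\wedge\sum_{\ell=0}^{n-1}\nu^\ell\wedge(\nu')^{n-1-\ell}.
\]
With $(\nu,\nu')=(\om,\sigma)$ we obtain $\int_M\sigma^n=V-h(\partial M)$. By \eqref{eq:eigen} we may also take $(\nu,\nu')=(\sigma,C\chi_*\sigma)$. Both forms vanish near $\partial M$ and $n\geq2$, so the right-hand side is then zero. Since $\chi$ preserves orientation, this yields $(1-C^n)\int_M\sigma^n=0$. This proves Lemma \ref{le:per}.
\end{proof}

\section{Proof of Proposition \ref{prop:norm}}\label{sec:norm}

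We truncate capacities, as in \cite[Remark 12]{GZ}, but from both sides.

\begin{proof}[Proof of Proposition \ref{prop:norm}]
Every normalized capacity on $\Omega^{2n,2}$ lies between $w$ and $c^Z$. Darboux's theorem and finiteness of $V$ imply that $0<w(M)<\infty$. If $w(M)=c^Z(M)$, all normalized capacities therefore agree on $M$ and on the noncompact object $w(M)B$.

Otherwise we choose $t$ with $w(M)<t<c^Z(M)$. For $c\in\{c_M,c^M\}$ the function
\[
\bar c:=\max\big\{w,\min\{tc,c^Z\}\big\}
\]
is a normalized capacity with $\bar c(M)=t$. Assume that these two capacities, as well as $w$ and $c^Z$, agree on $M$ and $M'$. Then $w(M')<t<c^Z(M')$ and $\bar c(M')=t$. This forces $c(M')=1=c(M)$ for both choices of $c$. By Theorem \ref{thm:rec}, $M'$ is isomorphic to $M$.
\end{proof}

\section{Optimality of the hypotheses}\label{sec:fail}

In this section we prove Theorem \ref{thm:fail}, using the terminology of Appendix \ref{sec:blocks}. We build a manifold that embeds into itself with every factor in $G(\Gamma)\cap(0,1)$. The Liouville flow shrinks the exact part of its form, and a surface diffeomorphism rescales the periods. (Noncompact non-exact manifolds with conformal symmetries were obtained from toral automorphisms in \cite{AF}.) We then change the characteristic foliation of the boundary in a way that capacities do not detect. This last step follows the idea of \cite{EH}.

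\begin{proof}[Proof of Theorem \ref{thm:fail}]\setcounter{claim}{0}
We may assume that $h_1>0$.

\medskip\noindent\textbf{Step 1: a block that carries the periods.}
Let $g$ be the rank of $\Gamma$. Let $\Sigma$ be a two-dimensional block of genus $g$ with connected convex boundary, and $a_1,b_1,\dots,a_g,b_g$ a symplectic basis of $H_1(\Sigma;\Z)$. Since $\partial\Sigma$ is connected, $H^1_c(\Int\Sigma)\cong H^1(\Sigma)$. Hence there is a closed $1$-form $\alpha$ with compact support in $\Int\Sigma$ whose periods on the $a_i$ form a basis of $\Gamma$ and whose periods on the $b_i$ vanish.

Let $C\in G(\Gamma)$. Multiplication by $C$ on $\Gamma$ is given by a matrix $A\in GL(g,\Z)$. Every element of $Sp(2g,\Z)$, in particular $A\oplus(A^T)^{-1}$, is induced by a product of Dehn twists \cite[Chapter 6]{FM}. Dehn twists can be chosen area-preserving and supported in the interior. We thus obtain an area-preserving diffeomorphism $\varphi_C$ with compact support in $\Int\Sigma$, such that
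\begin{equation}\label{eq:twist}
[\varphi_C^*\alpha]=C[\alpha]\quad\text{in }H^1_c(\Int\Sigma;\R).
\end{equation}
(If $\Gamma=0$, we take $\alpha=0$ and $\varphi_C=\mathrm{id}$.)

Let $P'$ be the block obtained from $E^{2n-2}_1$ (see Lemma \ref{le:blocks}) by joining its two boundary components with a $1$-handle. Take a function on $E_1^{2n-2}$ that equals $0$ near one boundary component and $1$ near the other. Its differential extends by zero to a closed $1$-form $\beta$ with compact support in $\Int P'$ and period group $\Z$.

On the completions $\widehat\Sigma$ and $\widehat P'$ we choose smooth proper functions $\xi,\xi'\geq0$ with zero sets $\Sigma$ and $P'$, whose derivatives along the Liouville fields are positive elsewhere. Then
\[
P:=\{\xi+\xi'\leq1\}\subseteq\widehat\Sigma\times\widehat P',
\]
with the sum of the Liouville forms, is a block with convex boundary. It contains $\Sigma\times P'$ in its interior. Its boundary is connected, since the Liouville flow lines identify it with $(\partial\Sigma\times P')\cup(\Sigma\times\partial P')$.

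\medskip\noindent\textbf{Step 2: prescribing the helicities.}
Take a closed round ball in $\mathbb C^n$ with the radial Liouville field, and blocks $E^{2n}_{t_2},\dots,E^{2n}_{t_m}$. Join each of them to $P$ by one $1$-handle. On $\partial P$ we attach the handles within $\{\xi>0\}$, and on $E^{2n}_{t_i}$ within $\{q=1\}$. This produces a block $(Q,\lambda)$. Its boundary consists of a convex component $N_1$, which does not depend on the $t_i$, and the components $N_i=\{q=-t_i\}$ for $i\geq2$. We rescale $\lambda$ so that $h(N_1)=h_1$. By Lemma \ref{le:blocks} we can then choose $t_i\geq0$ so that $h(N_i)=h_i$.

Let $\alpha'$ and $\beta'$ be closed $1$-forms with compact support in $\Int\Sigma$ and $\Int P'$. We extend $\alpha'\wedge\beta'$ by zero from $\Sigma\times P'$ to the completion $\widehat Q$. Its square vanishes. So does the top-degree form $\alpha'\wedge\beta'\wedge(d\lambda)^{n-1}$, since all its terms have odd degree along $\Sigma$. Therefore
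\begin{equation}\label{eq:nondeg}
(d\lambda+\alpha'\wedge\beta')^n=(d\lambda)^n.
\end{equation}
In particular,
\[
\om:=d\lambda+\alpha\wedge\beta
\]
is symplectic. It equals $d\lambda$ near $\partial Q$. By \eqref{eq:nondeg} and \eqref{eq:Stokes}, the volume of $Q$ is $\sum_ih_i$. Up to homotopy, $Q$ is the wedge sum of $\Sigma\times P'$ and of blocks on which $\om$ is exact. By the K\"unneth formula its period group is $\Gamma\cdot\Z=\Gamma$. Thus $(Q,\om)$ has property (i).

\medskip\noindent\textbf{Step 3: deforming the boundary.}
Write the ball of Step 2 as $\{\pi|z|^2\leq\rho_0\}$ with the standard form. After a unitary transformation, the Hopf circle $\{z_2=\dots=z_n=0\}$ in its boundary avoids the handle. The formula
\[
z=e^{2\pi i\vartheta}\Big(\sqrt{\rho/\pi-|\zeta|^2},\,\zeta\Big)
\]
defines coordinates on a neighbourhood
\[
U=\{|\rho-\rho_0|<2\eps,\ \vartheta\in\R/\Z,\ \zeta\in D\}\subseteq\widehat Q
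\]
of this circle, where $D\subseteq\mathbb C^{n-1}$ is a small open ball around $0$. In these coordinates $\om=d\rho\wedge d\vartheta+\omst$ and $Q\cap U=\{\rho\leq\rho_0\}$.

Let $\delta>0$ be less than a third of the radius of $D$, and let $\eps'>0$. We set $b(\zeta):=\eps'\exp\big(-1/(\delta^2-|\zeta|^2)\big)$ for $|\zeta|<\delta$, and $b(\zeta):=0$ otherwise. For $\tau\in[0,1]$ we define
\[
p_\tau:=\big((1+\tau)\delta,0,\dots,0\big),\qquad F_\tau(\zeta):=b(\zeta-p_\tau)-b(\zeta+p_\tau).
\]
The support of $F_\tau$ consists of two closed balls $D_\tau^\pm$ of radius $\delta$. They are disjoint for $\tau>0$ and touch in one point for $\tau=0$. We define
\[
Q_\tau:=(Q\setminus U)\cup\{\rho\leq\rho_0+F_\tau(\zeta)\}\subseteq\widehat Q
\]
and equip it with $\om$. Given $\delta$, we choose $\eps'$ so small that $|F_\tau|<\eps$ and that the deformed boundary component is $C^1$-close to $N_1$ for all $\tau$. In the coordinates $\R\times N_1$ given by the Liouville flow, this component is then the graph of a function $u_\tau:N_1\to\R$ that depends continuously on $\tau$.

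The deformation does not change the period group. Since $\int_DF_\tau\,\omst^{n-1}=0$, it does not change the volume either. By \eqref{eq:Stokes}, applied to $d\lambda$, the deformed component still has helicity $h_1$. Hence every $Q_\tau$ has property (i).

\begin{claim}\label{cl:iso}
For $0<\tau\leq1$, the manifold $Q_\tau$ is symplectomorphic to $Q_1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:iso}]
The two balls stay disjoint while the parameter moves from $\tau$ to $1$. Hence there is a compactly supported Hamiltonian $H_t$ on $D$ whose time-one map $\Phi$ translates $D^\pm_\tau$ to $D_1^\pm$. We have $F_1\circ\Phi=F_\tau$. Let $\kappa(\rho)$ be a function with compact support in $\{|\rho-\rho_0|<2\eps\}$ that equals $1$ on $\{|\rho-\rho_0|\leq\eps\}$. The time-one map of $\kappa(\rho)H_t(\zeta)$ preserves $\rho$, and it equals $\mathrm{id}\times\Phi$ on $\{|\rho-\rho_0|\leq\eps\}$. It therefore maps $Q_\tau$ onto $Q_1$.
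\end{proof}

\begin{claim}\label{cl:noniso}
For all but countably many $\delta$, the manifolds $Q_0$ and $Q_1$ are not symplectomorphic.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:noniso}]
For a compact symplectic manifold $M$, let $\mathcal A(M)\subseteq\partial M$ be the closure of the union of the non-closed characteristics. By a \emph{tube} of $M$ we mean a component $T$ of $\mathcal A(M)$ that is a smooth submanifold diffeomorphic to $S^1\times\overline B^{2n-2}$. Tubes are disjoint and have nonempty interior in $\partial M$, so there are only countably many. The \emph{flux} of a tube $T$ is
\[
\Big|\int_T\gamma\wedge\om^{n-1}\Big|,
\]
where $\gamma$ is a closed $1$-form that represents a generator of $H^1(T;\Z)$. Since $T$ is a union of characteristics, these are tangent to $\partial T$, and so $\om^{n-1}$ vanishes on $\partial T$. The flux is thus independent of $\gamma$. The set of fluxes of all tubes is a symplectic invariant of $M$.

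All characteristics in $\partial Q\cap U$ are closed and stay in $U$. Those in $\partial Q_\tau\cap U$ are, up to direction, the graphs $\vartheta\mapsto\zeta(\vartheta)$ of the Hamiltonian trajectories of $F_\tau$. The time-one map of $F_\tau$ is the identity outside $D^\pm_\tau$. Inside each ball it rotates every concentric sphere along its Hopf circles. The angle is a nonconstant analytic function of the radius in $(0,\delta)$, and is therefore an irrational multiple of $2\pi$ for a dense set of radii. It follows that $\mathcal A(Q_\tau)$ is the disjoint union of the two compact sets $\mathcal A(Q)$ and
\[
\big\{\rho=\rho_0+F_\tau(\zeta),\ \zeta\in D^+_\tau\cup D^-_\tau\big\}.
\]
For $\tau=1$ the second set consists of two tubes of flux $(\pi\delta^2)^{n-1}$. For $\tau=0$ it is connected and not a manifold. Hence $Q_0$ and $Q_1$ have different sets of fluxes, unless $(\pi\delta^2)^{n-1}$ is the flux of a tube of $Q$. This excludes only countably many $\delta$.
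\end{proof}

We fix $\delta$ as in Claim \ref{cl:noniso}, so that (ii) holds.

\medskip\noindent\textbf{Step 4: comparing capacities.}
Let $\theta_s$ be the negative Liouville flow of $\lambda$.

\begin{claim}\label{cl:emb}
Let $s>0$ be such that $C:=e^{-s}\in G(\Gamma)$. If $\theta_s(Q_\tau)\subseteq Q_{\tau'}$, then $CQ_\tau\emb Q_{\tau'}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:emb}]
On $\Sigma\times P'$, the map $\theta_s$ is the product of the negative Liouville flows of the factors, which we also denote by $\theta_s$. Set $\alpha_0:=C(\theta_s)_*\alpha$ and $\beta_0:=(\theta_s)_*\beta$. Then
\[
\theta_s:(Q_\tau,C\om)\emb(Q_{\tau'},d\lambda+\alpha_0\wedge\beta_0).
\]
The diffeomorphism $\varphi_C\times\mathrm{id}$ of $P$ preserves $d\lambda$ and is the identity on $\{\xi>0\}$, where the handles are attached. It thus extends by the identity to an isomorphism
\[
(Q_{\tau'},d\lambda+\alpha_1\wedge\beta_1)\to(Q_{\tau'},\om),\qquad\alpha_1:=\varphi_C^*\alpha,\quad\beta_1:=\beta.
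\]
By \eqref{eq:twist} and isotopy invariance of compactly supported cohomology, $\alpha_1-\alpha_0=d\eta$ and $\beta_1-\beta_0=d\eta'$, where $\eta$ and $\eta'$ are functions with compact support in $\Int\Sigma$ and $\Int P'$. Let $\alpha_t,\beta_t$ be the linear interpolations. The forms $\om_t:=d\lambda+\alpha_t\wedge\beta_t$ are symplectic by \eqref{eq:nondeg}, and
\[
\partial_t\om_t=d(\eta\beta_t-\eta'\alpha_t).
\]
This primitive has compact support in $\Int\Sigma\times\Int P'$. Moser's argument therefore gives an isomorphism $(Q_{\tau'},\om_0)\to(Q_{\tau'},\om_1)$. Composing the three maps proves Claim \ref{cl:emb}.
\end{proof}

Let $C=e^{-s}\in G(\Gamma)\cap(0,1)$. For small $\tau>0$ we have $|u_\tau-u_0|<s$. Hence $\theta_s(Q_0)\subseteq Q_\tau$ and $\theta_s(Q_\tau)\subseteq Q_0$. Claims \ref{cl:emb} and \ref{cl:iso} now give
\[
CQ_0\emb Q_1\qquad\text{and}\qquad CQ_1\emb Q_0.
\]
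Thus every capacity $c$ as in (iii) satisfies $Cc(Q_0)\leq c(Q_1)$ and $Cc(Q_1)\leq c(Q_0)$. Since the group $G(\Gamma)$ is not discrete, $C$ can be taken arbitrarily close to $1$. This proves (iii) and completes the proof of Theorem \ref{thm:fail}.
\end{proof}

\appendix
\section{Liouville blocks}\label{sec:blocks}

Here we collect the known constructions used in Section \ref{sec:fail}.

\begin{definition}[block]
Let $Q$ be a compact connected $2\ell$-manifold and $\lambda$ a $1$-form such that $d\lambda$ is symplectic. The \emph{Liouville field} $X$ is defined by $\iota_Xd\lambda=\lambda$. We call $(Q,\lambda)$ a \emph{block} iff along each boundary component $X$ either points strictly outwards or is everywhere tangent. Components of the first kind are \emph{convex}. The \emph{completion} $\widehat Q$ is obtained by attaching $([0,\infty)\times N,e^s\lambda|_N)$ to each convex component $N$.
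\end{definition}

On a block, the flow $\theta_s$ of $-X$ exists for all $s\geq0$ and satisfies $\theta_s^*\lambda=e^{-s}\lambda$. We have $\iota_X(d\lambda)^\ell=\ell\,\lambda\wedge(d\lambda)^{\ell-1}$. For $\ell\geq2$, convex components therefore have positive helicity and the other components have helicity zero.

We use the following case of A.~Weinstein's handle attachment \cite{We}. Given two points on the convex boundary of a disjoint union of blocks, one can attach a $1$-handle within arbitrarily small neighbourhoods of these points. The form $\lambda$ extends over the handle in such a way that $d\lambda$ is symplectic and the new boundary is convex.

The next lemma is a version of the construction of Liouville domains with disconnected boundary by P.~Massot, K.~Niederkr\"uger, and C.~Wendl \cite{MNW}. Their construction extends earlier examples of D.~McDuff, H.~Geiges, and Y.~Mitsumatsu.

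\begin{lemma}[blocks with two boundary components]\label{le:blocks}
For every $\ell\geq1$ there are a closed connected $(2\ell-1)$-manifold $L$ and a $1$-form $\lambda$ on $\R\times L$ with the following properties. Denote the $\R$-coordinate by $q$. For every $t\geq0$, the set
\[
E^{2\ell}_t:=\{-t\leq q\leq1\}
\]
is a block. The component $\{q=1\}$ is convex, and so is $\{q=-t\}$ if $t>0$. If $\ell\geq2$, the helicity of $\{q=-t\}$ is $t$ times a positive constant.
\end{lemma}

\begin{proof}
Choose a totally real number field of degree $\ell$. Its real embeddings map its ring of integers to a lattice $\Lambda\subseteq\R^\ell$. The totally positive units $u=(u_1,\dots,u_\ell)$ act on
\[
(\R^\ell/\Lambda)\times\big(\R\times(0,\infty)^{\ell-1}\big)
\qquad\text{by}\qquad(x_i,y_i)\mapsto(u_ix_i,y_i/u_i).
\]
This action preserves $\lambda:=\sum_iy_i\,dx_i$. Since $u_1\cdots u_\ell=1$, it also preserves $q:=y_1\cdots y_\ell$. By Dirichlet's unit theorem, $u\mapsto(\log u_2,\dots,\log u_\ell)$ is an isomorphism onto a lattice of full rank in $\R^{\ell-1}$. In the coordinates $(q,x,\log y_2,\dots,\log y_\ell)$, the quotient is therefore $\R\times L$, where $L$ is a bundle of $\ell$-tori over an $(\ell-1)$-torus.

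The Liouville field is $X=\sum_iy_i\partial_{y_i}$, so $dq(X)=\ell q$. Hence $X$ is tangent to $\{q=0\}$, and it points out of $E_t^{2\ell}$ along every other boundary level. Its time-$s$ flow multiplies both $q$ and $\lambda\wedge(d\lambda)^{\ell-1}$ by $e^{\ell s}$. This gives the statement about helicity.
\end{proof}

\begin{thebibliography}{CHLS}

\bibitem[AF]{AF}
M.-C.~Arnaud and J.~Fejoz, \emph{Invariant submanifolds of conformal symplectic dynamics}, arXiv:2110.05062.

\bibitem[CHLS]{CHLS}
K.~Cieliebak, H.~Hofer, J.~Latschev, and F.~Schlenk, \emph{Quantitative symplectic geometry}, Dynamics, ergodic theory, and geometry, Math. Sci. Res. Inst. Publ., vol.~54, Cambridge Univ. Press, 2007, pp.~1--44.

\bibitem[EH]{EH}
Y.~Eliashberg and H.~Hofer, \emph{Unseen symplectic boundaries}, Manifolds and geometry (Pisa, 1993), Sympos. Math., XXXVI, Cambridge Univ. Press, 1996, pp.~178--189.

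\bibitem[FM]{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[GLS]{GLS}
M.~Gidea, R.~de~la~Llave, and T.~M-Seara, \emph{Geometric, topological and dynamical properties of conformally symplectic systems, normally hyperbolic invariant manifolds, and scattering maps}, arXiv:2508.14794.

\bibitem[Gr]{Gr}
M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[GZ]{GZ}
Y.~Guggisberg and F.~Ziltener, \emph{Recognition of objects through symplectic capacities}, arXiv:2202.04028.

\bibitem[JZ]{JZ}
D.~Joksimovi\'c and F.~Ziltener, \emph{Generating sets and representability for symplectic capacities}, arXiv:2003.06442.

\bibitem[MNW]{MNW}
P.~Massot, K.~Niederkr\"uger, and C.~Wendl, \emph{Weak and strong fillability of higher dimensional contact manifolds}, Invent. Math. \textbf{192} (2013), 287--373.

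\bibitem[We]{We}
A.~Weinstein, \emph{Contact surgery and symplectic handlebodies}, Hokkaido Math. J. \textbf{20} (1991), 241--251.

\bibitem[ZZ]{ZZ}
K.~Zehmisch and F.~Ziltener, \emph{Discontinuous symplectic capacities}, arXiv:1208.6000.

\end{thebibliography}
\end{document}
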